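\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{property}{Property}
\def\O{\mathcal{O}}
\def\OPT{\mathrm{opt}}
\def\poly{\mathrm{poly}}

\title{Constant-Factor Approximation Algorithms for Multiple-Depot Split Delivery Vehicle Routing with Heterogeneous Fleets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In multiple-depot split delivery vehicle routing, a limited fleet must serve all customers at minimum total cost. The known constant-factor approximations assume that all vehicles have the same capacity. We study fleets in which every vehicle has its own depot, capacity, and fixed cost. For any $\varepsilon\in(0,1]$, we give a deterministic polynomial-time algorithm whose cost is $\O(1/\varepsilon)$ times the optimum and which loads each vehicle to at most $1+\varepsilon$ times its own capacity. We also give an $\O(1)$-approximation that respects all capacities and is fixed-parameter tractable in the number of depots. Neither ratio depends on the number of depots, the number of vehicle types, or the spread of the capacities. Both algorithms rest on a new tour partition theorem: up to a constant factor, routing a heterogeneous fleet costs one forest plus the distance from each vehicle's depot to its farthest customer. As an application, we obtain an $(\O(1/\varepsilon),1+\varepsilon)$-approximation for location routing with arbitrary depot capacities.
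\end{abstract}

\section{Introduction}
In the multiple-depot split delivery vehicle routing problem (MD-SDVRP), a limited number of vehicles are stationed at $k$ depots in a metric space. Each vehicle makes at most one tour, and several vehicles may share the demand of a customer. Approximation algorithms for this problem assume a common vehicle capacity $Q$. Real fleets, however, mix vehicles of very different sizes, and heterogeneous fleets have been studied in operations research for decades \citep{Taillard,Koc}.

The common capacity is central to the known methods. They cut a tour or a tree into parts of demand about $Q$ and then match the parts to vehicles. If capacities differ, the places to cut depend on the matching, and the matching depends on the cuts. Replacing every vehicle by copies of the smallest one can lose the ratio between the largest and the smallest capacity.

We study the \emph{heterogeneous} MD-SDVRP (HMD-SDVRP), in which vehicle $i$ has its own capacity $Q_i$ and incurs a fixed cost $\phi_i$ if it is used. A \emph{bi-factor $(\rho,\sigma)$-approximation} runs in polynomial time, loads each vehicle $i$ with at most $\sigma Q_i$, and pays at most $\rho$ times the optimum for the original capacities. An algorithm is \emph{fixed-parameter tractable} (FPT) if it runs in time $f(k)\cdot\poly(|I|)$, where $|I|$ is the input size.

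\subsection{Related Work}
\paragraph{Identical vehicles.}
For unlimited fleets, tour partitioning gives constant ratios with one depot \citep{HRK} and with many depots \citep{LS}. For the MD-SDVRP, \citet{Lai} obtained a $6$-approximation for fixed $k$. \citet{ZSX}, whose paper is our starting point, gave an FPT algorithm with ratio below $4$ and a bi-factor $(\O(1/\varepsilon),1+\varepsilon)$-approximation. Very recently, \citet{ZX} obtained the ratio $6\cdot2^{33}$ in polynomial time without capacity violation, through a network design problem with cables of one common capacity.

\paragraph{Depot capacities.}
In the capacitated location routing problem (CLRP), each depot $u$ has an opening cost and a capacity $f_u$, and each tour carries at most $Q$. The HMD-SDVRP is exactly the case $f_u\le Q$ for all $u$, since such a depot acts as one vehicle of capacity $f_u$. The known algorithms give little in this case. \citet{Heine} achieve ratio $\O(1/\varepsilon)$ but exceed $f_u$ by up to $\varepsilon Q$, which may be arbitrarily larger than $f_u$. The constant-factor approximation of \citet{ZX} assumes $f_u\ge Q$ for all $u$.

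\paragraph{Heterogeneous vehicles.}
Constant ratios are known for minimizing the makespan when vehicles at one depot have different speeds and a common capacity \citep{Gortz,Li}. For total cost with several depots and different capacities, we know of no earlier constant ratio, even with capacities violated by a constant factor.

\subsection{Our Results}
The \emph{radius} of a vehicle is the distance from its depot to the farthest customer it serves.

Our first result is a tour partition theorem for arbitrary fleets (Theorem~\ref{thm:partition}). Take any assignment of demand to vehicles, and any forest $F$ in which the customers of each vehicle lie in one tree. The demand can then be reassigned, \emph{keeping every vehicle's load exactly}, so that the tours cost $\O(c(F)+\text{sum of the radii})$. Capacities play no role in this statement, and it reduces routing to choosing a forest and radii.

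Our second result is an $\O(1)$-approximation for the HMD-SDVRP that respects all capacities and runs in $2^{\O(k\log k)}\poly(|I|)$ time (Theorem~\ref{thm:fpt}).

Our third result is a deterministic bi-factor $(\O(1/\varepsilon),1+\varepsilon)$-approximation for any number of depots (Theorem~\ref{thm:bi}). It extends to the CLRP with arbitrary depot capacities, with each depot loaded to at most $(1+\varepsilon)f_u$ (Theorem~\ref{thm:clrp}).

Our constants are large, and we have not optimized them. We also do not obtain polynomial time for unbounded $k$ and exact capacities at once, as \citet{ZX} do for identical vehicles. That question remains open.

Several ingredients come from earlier work: cutting a tree into pieces \citep{Even}, canceling cycles of split deliveries \citep{DT}, enumerating partitions of a depot-rooted forest \citep{ZSX}, and growing moats with deadlines \citep{GW,KLSZ}. Separating heavy from light fractional facilities or balls is standard \citep{ASS,BBIV}. Sampling from a linear program (LP) to make the residual LP cheaper is in the spirit of \citet{BGRS}. The new parts are the partition theorem and the rounding in Lemma~\ref{lem:balls}.

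\section{Preliminaries}
Let $G=(V,E)$ be the complete graph on $V=J\cup D$, with customers $J$ and $k$ depots $D$. The cost $c$ is an integer-valued metric, in which distinct vertices may be at distance zero. Customer $v$ has demand $q_v\in\mathbb N^+$. The vehicles are listed individually in the input. Vehicle $i$ has a depot $u_i\in D$, a capacity $Q_i\in\mathbb N^+$, and a fixed cost $\phi_i\in\mathbb N$. We assume $\sum_vq_v\le\sum_iQ_i$.

An \emph{assignment} is a vector $a=(a_{iv})\ge0$. Vehicle $i$ \emph{serves} $v$ if $a_{iv}>0$. Its \emph{load} is $\sum_va_{iv}$, and it is \emph{used} if the load is positive. Its \emph{radius} is $\rho_i(a)=\max\{c(u_i,v):a_{iv}>0\}$, or $0$ if it is unused.

\begin{definition}[The HMD-SDVRP]
Find an assignment with $\sum_ia_{iv}=q_v$ for all $v$ and $\sum_va_{iv}\le Q_i$ for all $i$, together with a tour $T_i$ for each used vehicle $i$ through $u_i$ and the customers it serves. Minimize $\sum_{i\text{ used}}(\phi_i+c(T_i))$.
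\end{definition}

Let $\OPT$ be the optimal value. Every solution satisfies $c(T_i)\ge2\rho_i(a)$. Several closed walks through $u_i$ can be concatenated and shortcut into one tour at no extra cost. Deliveries may be fractional, but a maximum flow computation makes them integral on the same tours, with each load at most rounded up.

Adapting a notion of \citet{ZSX}, we call a spanning forest of $G$ \emph{good} for an assignment if, for every vehicle, the customers it serves lie in one tree.

Section~\ref{sec:partition} proves the partition theorem. Sections~\ref{sec:fpt} and~\ref{sec:bi} use it in the FPT algorithm \textsc{Alg.1} and the bi-factor algorithm \textsc{Alg.2}.

\section{Tour Partitioning for Heterogeneous Fleets}\label{sec:partition}
This section presents the sub-algorithm \textsc{Partition}, which turns an assignment $a$ and a good forest $F$ into tours.

We handle vehicles in increasing order of radius. A vehicle of large radius hardly notices if its demand is exchanged for other demand nearby, so the current vehicles can serve consecutive customers. The difficulty is that vehicles of many different radii might then traverse the same edges. To pay for this, we shorten the tree in each phase. When one vehicle is close to many unbranched stretches of the tree, we delete all but one of them and reconnect the tree near that vehicle.

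\subsection{The Algorithm}
Each tree $T$ of $F$ is treated separately. Let $m\ge1$ be the number of vehicles serving its customers, and write $\rho_i=\rho_i(a)$. If $c(T)=0$, vehicle $i$ keeps its customers and pays $2\rho_i$. Otherwise, the \emph{scales} are the numbers $15^jc(T)/m$ for $j\ge0$, and $r(i)$ is the smallest scale that is at least $\rho_i$. Thus
\begin{equation}\label{eq:scales}
\sum_ir(i)\le c(T)+15\sum_i\rho_i.
\end{equation}

We maintain a rooted tree, initially $T$, whose edges may be subdivided. A new point at distance $t$ from $x$ on an edge $xy$ is given distance $\min\{t+c(x,z),\,c(x,y)-t+c(y,z)\}$ to each existing point $z$. This extends the metric. The new points are removed from the final tours by shortcutting.

\paragraph{Bundles.}
Unserved demand is kept in \emph{bundles}. A bundle has an \emph{anchor}, which is a point of the current tree, and a closed walk from the anchor through its customers. Each unprocessed vehicle has a \emph{share} in each bundle. The shares of a vehicle sum to its load, and the shares in a bundle sum to its demand. Initially each customer $v$ is a bundle with anchor $v$, a trivial walk, and shares $a_{iv}$.

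Suppose some bundles have their anchors in a subtree $S$, and let $p\in S$. To \emph{merge them at $p$}, traverse the doubled tree $S$ from $p$ and insert the walk of each bundle at its anchor. The result is one bundle with anchor $p$, and each vehicle's shares are added up. The total walk length grows by $2c(S)$.

\paragraph{Phases.}
There is one phase for each scale $r$ that belongs to some vehicle, in increasing order. The vehicles with $r(i)=r$ are called \emph{current}. A phase has four steps.

\emph{Step 1: Cutting the tree.}
While the uncut part has length at least $r$, take a lowest point $p$, possibly inside an edge, with uncut length at least $r$ below it. Every branch below $p$ has length at most $r$, so some of these branches have total length in $[r,2r]$. Cut them off as a \emph{piece} with \emph{top} $p$. The piece \emph{owns} all its points except $p$. What finally remains is the \emph{root piece}, which has length less than $r$ and owns all its points. The \emph{parent} of a non-root piece is the owner of its top, so the pieces form a rooted tree. A bundle belongs to the piece that owns its anchor.

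\emph{Step 2: Merging.}
A piece is \emph{touched} if some current vehicle has a positive share in one of its bundles. For each touched piece, choose such a vehicle and bundle. Call the vehicle the \emph{label} of the piece and the anchor its \emph{port}. Merge all bundles of the piece at the port.

\emph{Step 3: Serving.}
Consider the bipartite graph of positive shares between current vehicles and bundles. While it has a cycle, alternately increase and decrease the shares along the cycle until one vanishes. Then process the remaining edges one at a time. For a share $s$ of vehicle $i$ in a bundle with anchor $p$, the vehicle goes from $u_i$ to $p$, follows the walk while serving its first $s$ units, and returns to $u_i$ from the last customer $v$ it served. In the bundle's walk, the traversed part is replaced by the edge $pv$.

\emph{Step 4: Shortening the tree.}
A non-root piece is a \emph{leaf}, \emph{unary}, or \emph{branching} if it has zero, one, or more children. A \emph{chain} is a maximal path of unary pieces. Scan each chain upward. Whenever a touched piece is not yet in a block and has at least six pieces of the chain above it, let it and the next six pieces form a \emph{block}. A block takes its label, its port, and its depth in the tree of pieces from its lowest piece. Its \emph{foot} is the top of the child of that piece.

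Among the blocks with the same label, keep one of minimum depth. For every other block, merge its bundles at its foot, and delete its edges and the points it owns, except the foot. Then join the foot by an edge to the port of the kept block with the same label. Finally, for every leaf, merge its bundles at its top and delete its edges and the points it owns.

\subsection{The Analysis}
\begin{lemma}\label{lem:near}
At the start of the phase of scale $r$, every customer of a bundle is within distance $r$ of the anchor. If vehicle $i$ has a positive share in the bundle, the anchor is within distance $\rho_i+r$ of $u_i$.
\end{lemma}
\begin{proof}
This holds initially. During the phase of scale $r$, an anchor moves only inside one piece or one block, so it ends within distance $14r$ of where it started. The next scale is at least $15r$.
\end{proof}

Fix a phase of scale $r$. Suppose it has $n_r\ge1$ current vehicles, $t$ touched pieces, $\ell$ leaves, and $z$ deleted blocks.

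\begin{lemma}\label{lem:shrink}
Step 4 produces a tree that contains all anchors and is shorter by at least $r(\ell+z)$. Moreover, $t\le14(\ell+z)+8n_r$.
\end{lemma}
\begin{proof}
All pieces of a block are unary, so the only part of the tree hanging from a block hangs from its foot. After the deletions, the highest point of each component is therefore the root or the foot of a deleted block.

The foot of a deleted block $B$ is joined to the port of a kept block whose depth is at most that of $B$. The highest point in the component of this port is either the root or the foot of a deleted block of strictly smaller depth. By induction on depth, every foot is connected to the root. We added $z$ edges to $z+1$ components, so we obtain a tree. All anchors were moved to surviving points.

By Lemma~\ref{lem:near}, a port with label $i$ is within $\rho_i+r\le2r$ of $u_i$. The foot and the port of a block lie in the same piece, so they are within $2r$ of each other. Hence a new edge has length at most $6r$, while a deleted block has length at least $7r$. A deleted leaf has length at least $r$. This proves the first statement.

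There are at most $\ell$ branching pieces. Directly below each chain is a leaf or a branching piece, so there are at most $2\ell$ chains. A touched unary piece either lies in a block or is among the six highest pieces of its chain. At most $n_r$ blocks are kept. Counting the root piece as well,
\[
t\le1+2\ell+12\ell+7(z+n_r)\le14(\ell+z)+8n_r.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:partition}
Given an assignment $a$ and a good forest $F$, \textsc{Partition} computes in polynomial time a new assignment and tours for it of total length at most
\[
438\,c(F)+2370\sum_i\rho_i(a).
\]
Every vehicle has the same load, and every customer receives the same amount, as in $a$.
\end{theorem}
\begin{proof}
Merging and cycle canceling preserve the sums of shares, and Step 3 delivers exactly the shares of the current vehicles. This gives the last statement.

Fix a tree $T$ of $F$. Let $\Psi$ be the total length of the walks of all vehicles and all bundles. Initially $\Psi=0$, and at the end $\Psi$ bounds the length of the tours. Consider the phase of scale $r$.

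Step 2 increases $\Psi$ by at most $4rt$ and moves anchors by at most $2r$. After cycle canceling, the bipartite graph is a forest with at most $n_r+t$ edges, all of which were present before. For each of them, Lemma~\ref{lem:near} gives $c(u_i,p)\le4r$ and $c(p,v)\le3r$. Processing it increases $\Psi$ by
\[
c(u_i,p)+c(v,u_i)+c(p,v)\le4r+7r+3r=14r.
\]
Step 4 increases $\Psi$ by at most $28r(\ell+z)$. By Lemma~\ref{lem:shrink}, the increase over the phase is at most
\[
18rt+14rn_r+28r(\ell+z)\le280\,r(\ell+z)+158\,rn_r.
\]
By the same lemma, the terms $r(\ell+z)$ sum to at most $c(T)$ over all phases. The terms $rn_r$ sum to $\sum_ir(i)$. Now \eqref{eq:scales} gives the bound for $T$, and we sum over the trees.

The tree never gets longer, so each of the at most $m$ phases has at most $m+1$ pieces. All lengths arise from input costs and scales by additions, subtractions, and minima. Hence the running time is polynomial.
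\end{proof}

\section{An FPT Approximation Algorithm for the HMD-SDVRP}\label{sec:fpt}
\subsection{The Algorithm}
\textsc{Alg.1} computes a minimum-cost spanning forest $F_0$ with exactly one depot in each tree. It then tries all combinations of the following:
\begin{itemize}
\item a partition of the $k$ trees of $F_0$, which defines the forest $F$ consisting of a minimum spanning tree on the vertices of each part;
\item a value $\Delta$ that is $0$ or a power of two not exceeding $2\sum_i(\phi_i+|V|\max_ec(e))$;
\item a value $R_u\in\{2^j\Delta/k:0\le j\le\lceil\log_2k\rceil\}$ for each depot $u$.
\end{itemize}
For each combination it solves a transportation problem with demands $q_v$ and capacities $Q_i$. Vehicle $i$ may serve $v$ only if $u_i$ and $v$ lie in the same tree of $F$ and $\phi_i+2c(u_i,v)\le R_{u_i}$. The cost per unit is $(\phi_i+2c(u_i,v))/Q_i$. If the problem is feasible, \textsc{Alg.1} applies Lemma~\ref{lem:depot} to an optimal solution and calls \textsc{Partition} with $F$. It returns the cheapest solution found.

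\subsection{The Analysis}
\begin{lemma}\label{lem:depot}
Let $a$ be a solution of cost $Z$ to the transportation problem. In polynomial time, the deliveries of each depot can be redistributed among its vehicles, within their capacities, so that the new assignment $a'$ satisfies
\[
\sum_{i\text{ used}}\phi_i+2\sum_i\rho_i(a')\le Z+2\sum_uR_u.
\]
\end{lemma}
\begin{proof}
Fix a depot $u$ and consider only its vehicles. For $t\ge0$, put
\[
\xi_i=\frac1{Q_i}\sum_va_{iv},\qquad \xi_i(t)=\frac1{Q_i}\sum_{v:\,c(u,v)>t}a_{iv}.
\]
Call a set of vehicles independent if, for every $t\ge0$, it contains at most $\lceil\sum_{i:\phi_i>t}\xi_i\rceil$ vehicles with $\phi_i>t$. The constraints are nested, so they define a matroid. Compute a basis greedily in nonincreasing order of capacity. Its first $n$ elements (or all of them, if there are fewer) have maximum total capacity among independent sets of size at most $n$.

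The nested constraints, the bounds $[0,1]$, and an integer bound on the total size define an integral polytope \citep{Schrijver}. Hence, for any vector $0\le\xi'\le\xi$, the first $\lceil\sum_i\xi_i'\rceil$ elements have total capacity at least $\sum_iQ_i\xi'_i$.

Sort the deliveries of $u$ by nonincreasing distance, and fill the vehicles of the basis in greedy order. Taking $\xi'=\xi$ shows that everything fits. Taking $\xi'=\xi(t)$ shows that at most $\lceil\sum_i\xi_i(t)\rceil$ vehicles get radius greater than $t$. This number is zero for $t\ge R_u/2$, so
\[
2\sum_i\rho_i(a')\le2\int_0^{R_u/2}\Bigl(1+\sum_i\xi_i(t)\Bigr)dt=R_u+\sum_{i,v}\frac{2c(u,v)\,a_{iv}}{Q_i}.
\]
Integrating the matroid constraints over $t\in[0,R_u]$ in the same way bounds the fixed cost of the basis by $R_u+\sum_i\phi_i\xi_i$. Add the two bounds and sum over the depots.
\end{proof}

\begin{theorem}\label{thm:fpt}
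The HMD-SDVRP admits an $\O(1)$-approximation algorithm that respects all capacities and runs in $2^{\O(k\log k)}\poly(|I|)$ time.
\end{theorem}
\begin{proof}
There are at most $k^k(\log_2k+2)^k\poly(|I|)$ combinations. In each one, a depot serves only customers in its own tree, so $F$ is good for $a'$. Since \textsc{Partition} preserves loads, every solution found is feasible.

The optimal tours connect every customer to a depot, so $c(F_0)\le\OPT$. Consider the partition given by the components of the union of $F_0$ and the optimal tours. Then $c(F)\le2\,\OPT$, and the vertices of each optimal tour lie in one tree of $F$.

Take $\Delta\in[\OPT,2\,\OPT]$. Let $M_u$ be the largest value of $\phi_i+c(T_i)$ over the vehicles of $u$ used in the optimum, or $0$ if there are none. Let $R_u$ be the smallest candidate that is at least $M_u$. Then $\sum_uR_u\le\Delta+2\sum_uM_u\le4\,\OPT$. The optimal assignment is feasible for this transportation problem, and its cost there is at most $\OPT$. Thus the bound in Lemma~\ref{lem:depot} is at most $9\,\OPT$. By Theorem~\ref{thm:partition}, the total cost is at most $(2\cdot438+9\cdot1185)\OPT$.
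\end{proof}

\section{A Bi-Factor Approximation Algorithm}\label{sec:bi}
When $k$ is unbounded, we obtain the forest and the radii from an LP.

\subsection{The Algorithm}
We first remove the fixed costs. Move vehicle $i$ to a new depot attached to $u_i$ by an edge of length $\phi_i/2$, after doubling all costs to keep them integral. Each nonempty tour of $i$ becomes longer by exactly $\phi_i$. So we may assume $\phi_i=0$.

A \emph{ball} is a pair $b=(i,r)$, where $i$ is a vehicle and $r$ is $0$ or a power of two between $1$ and $2\max_ec(e)$. We write $r_b=r$, $u_b=u_i$, and $Q_b=Q_i$. Let $\delta(S)$ be the set of edges leaving $S\subseteq V$. The LP has nonnegative variables $x_e$, $y_b$, and $a_{bv}$, where $a_{bv}=0$ if $c(u_b,v)>r_b$. It minimizes $\sum_ec(e)x_e+\sum_br_by_b$ subject to
\begin{align}
&\textstyle\sum_ba_{bv}=q_v&&\text{for all }v\in J,\label{lp:cover}\\
&\textstyle a_{bv}\le q_vy_b,\qquad\sum_va_{bv}\le Q_by_b,\qquad\sum_ry_{(i,r)}\le1&&\text{for all }b,v,i,\label{lp:cap}\\
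&\textstyle x(\delta(S))+\sum_{b:\,u_b\in S,\,r_b\ge t}y_b\ \ge\ \sum_{b:\,r_b\ge t}a_{bv}/q_v&&\text{for all }S,\ v\in S\cap J,\text{ radii }t.\label{lp:cut}
\end{align}
An optimal solution gives a feasible point: let $x$ count the edges of its tours, and round each radius up. Constraint \eqref{lp:cut} holds because a vehicle serving $v$ either starts in $S$ or crosses $\delta(S)$. Hence the LP value is at most $2\,\OPT$. The constraints \eqref{lp:cut} are separated by one minimum cut computation for each $v$ and $t$, so the LP is solvable in polynomial time.

For a vector $y$ and $\theta>0$, call the ball $(i,r)$ \emph{$\theta$-heavy} if $r=0$ or $\sum_{r'\ge r}y_{(i,r')}\ge\theta$, and \emph{$\theta$-light} otherwise. The heavy radii of a vehicle sum to at most twice the largest of them, which gives the following.

\begin{property}\label{prop:heavy}
The $\theta$-heavy balls have total radius at most $\frac2\theta\sum_br_by_b$. The $\theta$-light balls of each vehicle have total $y$-value less than $\theta$.
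\end{property}

Given $\varepsilon\le1/4$, \textsc{Alg.2} solves the LP and performs four steps.
\begin{enumerate}
\item For each customer $v$, let $R_v$ be the largest radius $t$ with $\sum_{b:r_b\ge t}a_{bv}\ge\varepsilon q_v$, or $0$ if there is none. Set $a_{bv}=0$ whenever $r_b>R_v$. Compute the forest $F$ of Lemma~\ref{lem:forest}.
\item Let the $\varepsilon$-heavy balls keep their amounts $a_{bv}$. Let $d_v$ be the amount of $v$ on $\varepsilon$-light balls. Discard this amount if $d_v<\varepsilon q_v$. Reassign the other amounts $d_v$ by Lemma~\ref{lem:balls}, applied to $(y/\varepsilon,a)$ on the light balls with $\kappa=\varepsilon$.
\item Call \textsc{Partition} with $F$, treating each ball as a separate vehicle. Concatenate the tours that belong to the same real vehicle.
\item Scale up the deliveries to each customer $v$ so that they sum to $q_v$.
\end{enumerate}

\subsection{The Analysis}
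Let $Z$ be the objective value of $(x,y,a)$.

\begin{lemma}\label{lem:forest}
After the truncation in Step 1, one can compute a spanning forest $F$ with $c(F)\le4Z/\varepsilon$ in which, for each ball $b$, all customers with $a_{bv}>0$ lie in one tree.
\end{lemma}
\begin{proof}
We grow moats as in \citet{GW}, starting from singletons. A component is \emph{active} at time $\tau$ if it contains a customer with $R_v>\tau$. Each active component $S$ raises a variable $w_S$ at unit rate. When an edge $e$ leaving an active component reaches $\sum_{S:e\in\delta(S)}w_S=c(e)$, we add it. Let $W=\sum_Sw_S$.

If $S$ is active at time $\tau$ because of $v$, then \eqref{lp:cut} with $t=R_v$, for the untruncated solution, gives $x(\delta(S))+\sum_{b:u_b\in S,\,r_b>\tau}y_b\ge\varepsilon$. Summing over the active components and integrating over $\tau$ yields
\[
\varepsilon W\le\sum_Sw_S\,x(\delta(S))+\sum_br_by_b\le Z.
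\]

Call a set \emph{dead} if it was an inactive component at some time. While some dead set has exactly one forest edge leaving it, delete that edge. Let $F_1$ be the result. Contracting the components present at any time turns $F_1$ into a forest with no inactive node of degree one. The active nodes therefore have average degree at most two, and $c(F_1)\le2W$.

For a tree $T$, let $R(T)$ be the largest $R_v$ in $T$, or $0$ if $T$ has no customer. Suppose $v$ and $v'$ lie in one component at time $\tau$ and $R_v,R_{v'}>\tau$. A component containing exactly one of them existed only up to time $\tau$, so it is not dead. Hence no edge of the path from $v$ to $v'$ is deleted. The number of trees of $F_1$ with $R(T)>\tau$ is thus at most the number of active components at time $\tau$. Integrating gives $\sum_TR(T)\le W$.

Finally, while some ball $b$ serves customers $v\in T$ and $v'\in T'$ in different trees, add the edge $vv'$. It costs at most $2r_b\le2\min\{R(T),R(T')\}$, and $\sum_TR(T)$ drops by this minimum. The added edges cost at most $2W$ in total.
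\end{proof}

We call the tree containing the customers of $b$ the \emph{tree of $b$}. The next lemma chooses which balls to use. Sampling covers most customers with large balls. A smaller ball whose load is mostly covered can then pass the rest of its load to those large balls, and it drops out of the LP.

\begin{lemma}\label{lem:balls}
Let $\kappa>0$, and let some customers have demands $d_v>0$. Suppose $(y,a)\ge0$ satisfies
\begin{equation}\label{eq:cover}
\sum_ba_{bv}\ge d_v,\qquad a_{bv}\le d_vy_b,\qquad\sum_va_{bv}\le\kappa Q_by_b,\qquad\sum_ry_{(i,r)}\le1,
\end{equation}
and $a_{bv}>0$ only if $c(u_b,v)\le r_b$ and $v$ is in the tree of $b$. Let $\Lambda=\sum_br_by_b$. In deterministic polynomial time, one can assign the demands $d_v$ to balls so that
\begin{enumerate}
\item[(i)] each ball $b$ serves only customers in its tree within distance $3r_b$ of $u_b$;
\item[(ii)] the balls of vehicle $i$ receive at most $10\kappa Q_i$ in total;
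\item[(iii)] the balls used have total radius at most $2^{14}\Lambda$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\theta=2^{-11}$. In this proof, heavy and light refer to $\theta$. We describe one round, which serves some customers completely and respects (i). It puts at most $5\kappa Q_i$ on vehicle $i$ and uses balls of total radius at most $4\Lambda/\theta$. For the other customers, it leaves a solution of \eqref{eq:cover} with $\kappa/2$ in place of $\kappa$ and with cost at most $\Lambda/2$. Repeating the round gives (ii) and (iii) by geometric sums.

\paragraph{Heavy balls.}
If $v$ has at least $d_v/2$ on heavy balls, serve it by scaling these amounts by a factor of at most two. This puts at most $2\kappa Q_i$ on vehicle $i$. By Property~\ref{prop:heavy}, the heavy balls have total radius at most $2\Lambda/\theta$.

Every other customer $v$ has more than $d_v/2$ on light balls. Order these amounts by nonincreasing radius. Let $a^+_{bv}$ describe the first $d_v/4$ units and $a^-_{bv}$ the next $d_v/4$ units. Then
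\begin{equation}\label{eq:order}
a^+_{b'v}>0\ \text{ and }\ a^-_{bv}>0\quad\Longrightarrow\quad r_{b'}\ge r_b.
\end{equation}
The rest of the round concerns only these customers.

\paragraph{Sampling.}
Each vehicle independently samples at most one of its light balls, choosing $b$ with probability $y_b/\theta$. A sampled ball $b$ offers $a^+_{bv}/y_b\le d_v$ to each $v$, and so at most $\kappa Q_b$ in total. Let $X_v$ be the total offer to $v$. It has mean $\mu_v=d_v/(4\theta)$ and variance at most $d_v\mu_v$. Call $v$ \emph{covered} if $X_v\ge d_v$. The variable $U_v=4(X_v-\mu_v)^2/\mu_v^2$ is at least $1$ when $v$ is uncovered, and $\mathbb E[U_v]\le16\theta$.

Let $A_b=\sum_va^-_{bv}$. A ball with $A_b>0$ is \emph{bad} if more than half of $A_b$ comes from uncovered customers, and \emph{safe} otherwise. Then
\[
\sum_{b\text{ bad}}16\,r_by_b\ \le\ H:=\sum_{b:A_b>0}32\,r_by_b\sum_v\frac{a^-_{bv}}{A_b}U_v,
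\qquad\mathbb E[H]\le512\,\theta\Lambda=\frac\Lambda4.
\]
The total radius $P$ of the sampled balls has $\mathbb E[P]\le\Lambda/\theta$. So $H+\theta P/4$ has mean at most $\Lambda/2$. It is a quadratic polynomial in the sampling indicators, and the method of conditional expectations finds an outcome where it is at most $\Lambda/2$. For this outcome, $H\le\Lambda/2$ and $P\le2\Lambda/\theta$.

\paragraph{Serving.}
Serve each covered customer $w$ by amounts $g_{b'w}$ that sum to $d_w$ and do not exceed the offers. Next consider the uncovered customers $v$ with $\sum_{b\text{ safe}}a^-_{bv}\ge d_v/8$. We move their demand to sampled balls in three stages.
\begin{enumerate}
\item Each such $v$ splits $d_v$ among the safe balls in proportion to $a^-_{bv}$. It sends at most $8a^-_{bv}$ to $b$.
\item Each safe ball $b$ passes what it receives to its covered customers $w$, in proportion to $a^-_{bw}$. Since $b$ is safe, $w$ gets at most $8a^-_{bw}$ from $b$, and hence at most $2d_w$ in total.
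\item Each covered $w$ passes what it receives to the sampled balls $b'$, in proportion to $g_{b'w}$. Ball $b'$ gets at most $2g_{b'w}$ from $w$.
\end{enumerate}
A sampled ball $b'$ thus carries at most $3\kappa Q_{b'}$. If demand of $v$ reaches $b'$ through $b$ and $w$, then $v$ and $w$ both lie in the tree of $b'$. By \eqref{eq:order}, $c(u_{b'},v)\le r_{b'}+2r_b\le3r_{b'}$. This proves (i) and the bounds on load and radius for the round.

\paragraph{The remaining customers.}
Each remaining customer has $\sum_{b\text{ bad}}a^-_{bv}>d_v/8$. For bad balls and remaining customers, set $y'_b=16y_b$ and $a'_{bv}=8a^-_{bv}$. Set all other values to zero. Bad balls are light and $16\theta\le1$, so $(y',a')$ satisfies \eqref{eq:cover} with $\kappa/2$. Its cost is at most $H\le\Lambda/2$.

If a customer remains, then $\sum_by'_b\ge1$. Light balls have radius at least $1$, so the cost is then at least $1$. Hence there are $\O(\log(2+\Lambda))$ rounds. The values passed between rounds arise by additions, subtractions, and scaling by powers of two, so their encoding lengths stay polynomial.
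\end{proof}

We state the guarantee of Steps 1--3 for partial assignments, which we need in Section~\ref{sec:clrp}.

\begin{lemma}\label{lem:round}
Suppose $(x,y,a)$ has objective value $Z$ and satisfies \eqref{lp:cap}, \eqref{lp:cut}, and $\sum_ba_{bv}\le q_v$ for all $v$. Steps 1--3 produce tours of total length $\O(Z/\varepsilon)$ in which vehicle $i$ has load at most $(1+10\varepsilon)Q_i$. Each customer $v$ receives between $\sum_ba_{bv}-2\varepsilon q_v$ and $\sum_ba_{bv}$.
\end{lemma}
\begin{proof}
Steps 1 and 2 each discard less than $\varepsilon q_v$. For the light amounts kept in Step 2, we have $a_{bv}\le q_vy_b\le d_v(y_b/\varepsilon)$ and $\sum_va_{bv}\le\varepsilon Q_b(y_b/\varepsilon)$. Together with Property~\ref{prop:heavy}, this shows that Lemma~\ref{lem:balls} applies with $\kappa=\varepsilon$ and $\Lambda\le Z/\varepsilon$. Vehicle $i$ receives at most $Q_i$ on its $\varepsilon$-heavy balls and at most $10\varepsilon Q_i$ on the others.

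The balls used have total radius $\O(Z/\varepsilon)$. Each serves only customers in its own tree, within three times its radius. So $F$ is good, and the length bound follows from Lemma~\ref{lem:forest} and Theorem~\ref{thm:partition}.
\end{proof}

\begin{theorem}\label{thm:bi}
For every rational $\varepsilon\in(0,1]$, the HMD-SDVRP admits a deterministic polynomial-time bi-factor $(\O(1/\varepsilon),1+\varepsilon)$-approximation algorithm.
\end{theorem}
\begin{proof}
We have $Z\le2\,\OPT$. By \eqref{lp:cover} and Lemma~\ref{lem:round}, Step 4 scales deliveries by at most $1/(1-2\varepsilon)$. For $\varepsilon\le1/4$, the final load of vehicle $i$ is at most $\frac{1+10\varepsilon}{1-2\varepsilon}Q_i\le(1+24\varepsilon)Q_i$. Run \textsc{Alg.2} with $\varepsilon/24$ in place of $\varepsilon$.
\end{proof}

In particular, if each vehicle may drive its tour twice, then $\varepsilon=1$ gives cost $\O(\OPT)$ with no trip overloaded.

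\subsection{An Application to Location Routing}\label{sec:clrp}
In the splittable CLRP, depot $u$ has an opening cost $\phi_u$ and a capacity $f_u$. An open depot may send any number of tours, each carrying at most $Q$, and may deliver at most $f_u$ in total. The objective is the opening cost plus the total tour length. Identical tours are recorded with multiplicities.

We use two published results. The first concerns metric capacitated facility location with splittable demands $d_v$ and capacities $h_u$. Given a fractional solution with $\sum_ua_{uv}=d_v$, $a_{uv}\le d_vY_u$, $\sum_va_{uv}\le h_uY_u$, and $0\le Y_u\le1$, one can find in polynomial time a solution with integral openings, at most $18$ times the cost, and loads at most $2h_u$ \citep{Abrams,ASS}. The second is that one can find a Steiner tree costing at most twice any feasible solution of the undirected cut LP \citep{GW}.

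\begin{theorem}\label{thm:clrp}
For every rational $\varepsilon\in(0,1]$, the splittable CLRP with arbitrary depot capacities admits a polynomial-time algorithm with cost $\O(\OPT/\varepsilon)$ in which every tour carries at most $Q$ and every depot $u$ delivers at most $(1+\varepsilon)f_u$.
\end{theorem}
\begin{proof}
By rescaling, it suffices to obtain loads $(1+\O(\varepsilon))f_u$ for $\varepsilon\le1/8$. Call $u$ \emph{small} if $f_u\le Q$, and \emph{large} otherwise. The tours of a small depot can be concatenated, so we treat it as one vehicle with capacity $f_u$ and fixed cost $\phi_u$.

Take the LP above for these vehicles. For large depots $u$, add variables $Y_u\in[0,1]$ and $a_{uv}\ge0$, and the constraints
\[
a_{uv}\le q_vY_u,\qquad\sum_va_{uv}\le f_uY_u,\qquad x(\delta(S))+\sum_{u\in S}Y_u\ge\sum_u\frac{a_{uv}}{q_v}\quad(v\in S\cap J),
\]
where $u$ ranges over large depots. Replace \eqref{lp:cover} by $\sum_ba_{bv}+\sum_ua_{uv}=q_v$, and add $\sum_u\phi_uY_u+\sum_{u,v}c(u,v)a_{uv}/Q$ to the objective. As before, the value $Z$ is at most $2\,\OPT$. Lemma~\ref{lem:round} rounds the part on small depots. For large depots we follow the approach of \citet{Heine} and the path assignment of \citet{ZSX}.

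Open the large depots with $Y_u\ge\varepsilon$ and keep their amounts. Let $d_v$ be the amount of $v$ on the other large depots, and discard it if $d_v<\varepsilon q_v$. On those depots, $(Y/\varepsilon,a)$ is a fractional facility location solution with capacities $\varepsilon f_u$. With connection cost $c(u,v)/(\varepsilon Q)$ per unit, it costs at most $Z/\varepsilon$. Rounding it and adding the kept amounts gives an assignment $a'$ to open large depots with loads at most $f_u$. Its opening cost plus $\sum_{u,v}c(u,v)a'_{uv}/(\varepsilon Q)$ is $\O(Z/\varepsilon)$. Discard from $a'$ every customer $v$ that receives less than $\varepsilon q_v$.

Add a root, joined to each large depot $u$ by an edge of cost $\phi_u$. Then $(x,Y)/\varepsilon$ is feasible for the cut LP that connects the remaining customers of $a'$ to the root. We obtain a Steiner tree of cost at most $2Z/\varepsilon$. Delete the root and open its neighbors, one in each resulting tree.

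Double each tree, and cut its Euler tour into consecutive paths carrying exactly $\varepsilon Q$ of the demand in $a'$, plus one last path carrying less. Repeated one-customer paths are stored with multiplicities. Serve the last path from the depot opened for that tree. The assignment $a'$ induces a fractional assignment of the full paths to depots, with at most $f_u/(\varepsilon Q)$ paths at $u$. If a path pays its minimum distance to its depot, this costs at most $\sum_{u,v}c(u,v)a'_{uv}/(\varepsilon Q)$. A minimum-cost flow gives an integral assignment of no greater cost, with at most $\lceil f_u/(\varepsilon Q)\rceil$ paths at $u$. Doubling each path and its connection gives tours of total length $\O(Z/\varepsilon)$. A large depot delivers at most $f_u+2\varepsilon Q\le(1+2\varepsilon)f_u$.

Each customer has now received between $(1-4\varepsilon)q_v$ and $q_v$. Scale its deliveries up to $q_v$, by a factor of at most $1/(1-4\varepsilon)\le2$. Every depot then delivers at most $(1+28\varepsilon)f_u$. Tours from large depots carry at most $2\varepsilon Q\le Q$. The tour of a small depot carries less than $5Q$, so we replace it by five copies that share its load.
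\end{proof}

\begin{thebibliography}{99}
\bibitem[Abrams et~al.(2002)]{Abrams} Abrams, Z., Meyerson, A., Munagala, K., and Plotkin, S. (2002). On the integrality gap of capacitated facility location. Technical Report CMU-CS-02-199, Carnegie Mellon University.

\bibitem[An et~al.(2017)]{ASS} An, H.-C., Singh, M., and Svensson, O. (2017). LP-based algorithms for capacitated facility location. \emph{SIAM J. Comput.}, 46(1).

\bibitem[Bandyapadhyay et~al.(2020)]{BBIV} Bandyapadhyay, S., Bhowmick, S., Inamdar, T., and Varadarajan, K. (2020). Capacitated covering problems in geometric spaces. \emph{Discrete Comput. Geom.}, 63.

\bibitem[Byrka et~al.(2013)]{BGRS} Byrka, J., Grandoni, F., Rothvo{\ss}, T., and Sanit\`a, L. (2013). Steiner tree approximation via iterative randomized rounding. \emph{J. ACM}, 60(1).

\bibitem[Carrasco Heine et~al.(2023)]{Heine} Carrasco Heine, F., Demleitner, A., and Matuschke, J. (2023). Bifactor approximation for location routing with vehicle and facility capacities. \emph{Eur. J. Oper. Res.}, 304(2).

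\bibitem[Dror and Trudeau(1990)]{DT} Dror, M. and Trudeau, P. (1990). Split delivery routing. \emph{Naval Research Logistics}, 37(3).

\bibitem[Even et~al.(2004)]{Even} Even, G., Garg, N., K\"onemann, J., Ravi, R., and Sinha, A. (2004). Min--max tree covers of graphs. \emph{Oper. Res. Lett.}, 32(4).

\bibitem[Goemans and Williamson(1995)]{GW} Goemans, M.~X. and Williamson, D.~P. (1995). A general approximation technique for constrained forest problems. \emph{SIAM J. Comput.}, 24(2).

\bibitem[G{\o}rtz et~al.(2016)]{Gortz} G{\o}rtz, I.~L., Molinaro, M., Nagarajan, V., and Ravi, R. (2016). Capacitated vehicle routing with nonuniform speeds. \emph{Math. Oper. Res.}, 41(1).

\bibitem[Haimovich and Rinnooy Kan(1985)]{HRK} Haimovich, M. and Rinnooy Kan, A.~H.~G. (1985). Bounds and heuristics for capacitated routing problems. \emph{Math. Oper. Res.}, 10(4).

\bibitem[Ko\c{c} et~al.(2016)]{Koc} Ko\c{c}, \c{C}., Bekta\c{s}, T., Jabali, O., and Laporte, G. (2016). Thirty years of heterogeneous vehicle routing. \emph{Eur. J. Oper. Res.}, 249(1).

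\bibitem[K\"onemann et~al.(2008)]{KLSZ} K\"onemann, J., Leonardi, S., Sch\"afer, G., and van Zwam, S. (2008). A group-strategyproof cost sharing mechanism for the Steiner forest game. \emph{SIAM J. Comput.}, 37(5).

\bibitem[Lai et~al.(2023)]{Lai} Lai, X., Xu, L., Xu, Z., and Du, Y. (2023). An approximation algorithm for $k$-depot split delivery vehicle routing problem. \emph{INFORMS J. Comput.}, 35(5).

\bibitem[Li and Simchi-Levi(1990)]{LS} Li, C. and Simchi-Levi, D. (1990). Worst-case analysis of heuristics for multidepot capacitated vehicle routing problems. \emph{ORSA J. Comput.}, 2(1).

\bibitem[Li(2026)]{Li} Li, H. (2026). Improved approximations for vehicle routing with nonuniform speeds. arXiv:2610.12195.

\bibitem[Schrijver(2003)]{Schrijver} Schrijver, A. (2003). \emph{Combinatorial Optimization: Polyhedra and Efficiency}. Springer.

\bibitem[Taillard(1999)]{Taillard} Taillard, \'E.~D. (1999). A heuristic column generation method for the heterogeneous fleet VRP. \emph{RAIRO Oper. Res.}, 33(1).

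\bibitem[Zhao et~al.(2026)]{ZSX} Zhao, J., Su, Y., and Xiao, M. (2026). Improved approximation algorithms for the multiple-depot split delivery vehicle routing problem. arXiv:2601.01841.

\bibitem[Zhao and Xiao(2026)]{ZX} Zhao, J. and Xiao, M. (2026). A constant-factor approximation for capacitated-cable facility location with hard facility capacities. arXiv:2611.40341.
\end{thebibliography}
\end{document}
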